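\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}

\title{The number of log del Pezzo surfaces of bounded Picard index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count complex log del Pezzo surfaces, up to equisingular deformation, according to the index of the Picard group in the divisor class group. The number of those of index at most $B$ is asymptotic to a constant times $B^3$. In each fixed Picard number, it is asymptotic to a constant times $B^2$. In both counts, almost all surfaces have two dihedral singularities.
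\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{log del Pezzo surface}, that is, a normal projective complex surface with at most quotient singularities and ample anticanonical class. Its \emph{Picard index} $\iota(X):=[\Cl(X):\Pic(X)]$ is finite. We determine how the number of these surfaces grows with the Picard index. Surfaces are counted up to equisingular deformation: two of them are of the same \emph{type} if their minimal resolutions, together with the exceptional curves, are linked by a chain of smooth families of minimal resolutions of log del Pezzo surfaces. Let $N(B)$ be the number of types of Picard index at most $B$, and $N_\rho(B)$ the number of those having Picard number $\rho$.

\begin{theorem}\label{thm:main}
There are positive real numbers $\kappa,\kappa_1,\kappa_2,\dots$ such that, as $B\to\infty$,
\[
N(B)\ \sim\ \kappa B^3,\qquad\qquad N_\rho(B)\ \sim\ \kappa_\rho B^2\quad\text{for every }\rho\ge1.
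\]
\end{theorem}

The constants are sums of convergent series, which we do not evaluate; we have $\kappa\ge 1/6144$. Finiteness of $N(B)$ follows from Alexeev's boundedness theorem~\cite{Al}, because the Gorenstein index divides the Picard index. No polynomial bound can be obtained this way: the number of types of Gorenstein index dividing $\ell$ is at least the number of partitions of $\ell$, see Example~\ref{exm:running}.

Log del Pezzo surfaces have been classified in Gorenstein index two and three \cite{AN,Nak,FY}. For Picard number one we refer to \cite{KeMc,La,PP}, and for surfaces with torus action to \cite{HHS}. Ordering Fano varieties by the Picard index goes back to Hausen, Herppich and S\"u\ss~\cite{HaHeSu}. Our starting point is the work of Springer~\cite{Sp}, who found a formula for the Picard index of a rational $\mathbb C^*$-surface and used it to list by computer the $1\,415\,486$ families of log del Pezzo $\mathbb C^*$-surfaces of Picard number one and Picard index at most $10\,000$. To our knowledge, neither an asymptotic formula nor a polynomial bound for $N(B)$ was known. Springer observed that in his list the surfaces with two dihedral points appear to grow fastest. We show that such surfaces dominate in every Picard number, with no group action assumed.

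\begin{theorem}\label{thm:typical}
There is a $\sigma<3$ such that all but $O(B^{\sigma})$ of the types of Picard index at most $B$ contain a surface $X$ of the following form. The minimal resolution of $X$ has a $\PP^1$-fibration with exactly one horizontal exceptional curve, this curve is a bisection, and each of the two fibres over which it ramifies contains the branching curve of a dihedral singularity of $X$. In fixed Picard number $\rho$, the number of exceptions is $O_{\rho,\eps}(B^{5/3+\eps})$ for every $\eps>0$.
\end{theorem}

We outline the proof. The adjoint divisors of $-K_X$, used in a similar way in \cite{Nak,FY}, give a $\PP^1$-fibration on the minimal resolution. The exceptional divisor has bounded degree on its fibres; this degree is the height studied in \cite{PP}. Boundedness of complements \cite{Sh,Bir} then shows that only boundedly many fibres are complicated, and that each of these is assembled from boundedly many decorated chains, which we call segments. Complements and rulings are also combined in \cite{Bie}, for the purpose of volume bounds.

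Segments resemble the toric models of anticanonical pairs \cite{GHK} and the continued fractions of Christophersen and Stevens \cite{Ch,St}. They can be arbitrarily long, and one exceptional chain can carry exponentially many of them. The central estimate, Proposition~\ref{prp:segments}, says that the number of segments of determinant at most $B$ is nevertheless $O(B^\sigma)$ for some $\sigma<3$. A second difficulty is the torsion of $\Cl(X)$, which lowers the Picard index. We show that only segments of a sparse kind can carry much torsion. What remains are three parameters: the self-intersection of a bisection and the lengths of two dihedral tails, which do not affect the determinant. They produce the exponent three, and fixing the Picard number imposes one linear relation on them.

Section~\ref{sec:index} expresses the Picard index through the minimal resolution. Sections~\ref{sec:ruling} and~\ref{sec:fibres} construct the fibration and describe its fibres. Section~\ref{sec:segments} counts segments and is purely combinatorial. Section~\ref{sec:bounds} bounds the Picard index from below, and Section~\ref{sec:proof} contains the proofs of both theorems and a comparison with Springer's table.

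\tableofcontents

\section{The Picard index of a log del Pezzo surface}\label{sec:index}

In this section we fix the notation, relate the Picard index to a determinant and introduce a running example. Constants implied by $O$ and $\ll$ are absolute unless indicated otherwise. For the standard facts used here, see \cite{KM,Nak}.

\begin{construction}\label{cns:setup}
Let $\pi\colon Y\to X$ be the minimal resolution of a log del Pezzo surface and $R$ the set of its exceptional curves. Write $K:=K_Y$, $b(C):=-C^2$ and
\[
P\ :=\ -\pi^*K_X\ =\ -K-\Delta,\qquad \Delta=\sum_{C\in R}\delta(C)C,\qquad 1-\frac{2}{b(C)}\le\delta(C)<1 .
\]
The surface $Y$ is rational, its Mori cone is rational polyhedral, and its nef divisors are semiample and have no higher cohomology. Every negative curve outside $R$ is a $(-1)$-curve.

For $A\subseteq R$, let $d(A)$ be the determinant of the negative of the intersection matrix of $A$. Fischer's inequality gives $d(A\cup A')\le d(A)d(A')$ for disjoint $A,A'$. A connected component of $R$ is a chain or a \emph{fork}. A fork consists of a centre and three chains, its \emph{twigs}, with determinants $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$; in the first case it is \emph{dihedral}. Conversely, every such configuration of smooth rational curves with $b\ge2$ contracts to a quotient singularity.

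Let $Y\to\FF_e$ be a birational morphism and $E_j$ the total transforms of the exceptional curves of its blow-ups. The image of $P$ is nef and is at most $-K_{\FF_e}$. Hence
\begin{equation}\label{eq:volume}
P^2+\sum\nolimits_j(P\cdot E_j)^2\ \le\ \vol(-K_{\FF_e})\ \le\ e+8 .
\end{equation}

Finally, let $G$ be the abelian group with generators $\gamma_C$, $C\in R$, and relations $\sum_C(Z\cdot C)\gamma_C=0$, $Z\in\Pic(Y)$. For curves $C\notin R$ put $\gamma_C:=0$ and $\delta(C):=0$. We abbreviate
\[
d:=d(R),\qquad t:=|\Cl(X)^{\rm tors}|,\qquad \iota:=\iota(X).
\]
\end{construction}

Part (i) of the next statement is the general form of Springer's formula. It also follows from \cite[Prop.~1]{Br}, compare \cite[Prop.~4.4]{KKS}.

\begin{proposition}\label{prp:index}
The following statements hold.
\begin{enumerate}[\normalfont(i)]
\item We have $|G|=t$ and $\iota=d/t$.
\item For every $A\subseteq R$ we have $t\le|\langle\gamma_C\,;\,C\notin A\rangle|\cdot d(A)^{1/2}$.
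\item We have $t^5\le10d^2$. In particular, $\iota\gg d^{3/5}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the span of $R$ in the unimodular lattice $\Lambda:=\Pic(Y)$. Then $\Cl(X)=\Lambda/L$ and, the singularities being rational, $\Pic(X)=L^\perp$. Thus $\Cl(X)/\Pic(X)$ is the image of $\Lambda$ in the group $L^*/L$ of order $d$, and the cokernel is $G$. The image of $\Lambda$ in $L^*$ is the dual of the saturation of $L$, so $|G|=t$. This shows (i). In the same way, $G/\langle\gamma_C\,;\,C\notin A\rangle$ has the order of the torsion of $\Lambda/\langle A\rangle$. The square of this order divides $d(A)$, which shows (ii).

For (iii), note that $r:=d/t^2$ is the absolute discriminant of $L^\perp$. Since $P$ lies in the dual of $L^\perp$, we have $rP\in L^\perp$ and $K_X^2\ge1/r$. Thus $rK_X$ is Cartier up to a torsion class. Let $X'\to X$ be the abelian cover of degree $t$, \'etale in codimension one, which trivializes all torsion classes. Then $X'$ is a log del Pezzo surface and $rK_{X'}$ is Cartier. On its minimal resolution we have $\delta\le1-1/r$, hence $b\le2r$. So this resolution is $\PP^2$ or dominates some $\FF_e$ with $e\le2r$. By \eqref{eq:volume} we get $t/r\le K_{X'}^2\le10r$, as claimed.
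\end{proof}

\begin{lemma}\label{lem:families}
Consider a smooth projective family of rational surfaces over a smooth variety, with a relative simple normal crossing divisor whose components have irreducible fibres. The set $U$ of points over which the fibre is the minimal resolution of a log del Pezzo surface with its exceptional divisor is open. If the fibres have Picard number at least three, then the Mori cone and the classes of the negative curves are locally constant over $U$.
\end{lemma}

\begin{proof}
Over a point of $U$, the divisor $P$ is the sum of an ample $\QQ$-divisor and an effective one supported on $R$. This persists nearby. There $P$ is again nef and big and vanishes exactly on $R$, so $U$ is open. All negative curves deform to nearby fibres, and they generate the Mori cone. The finitely many generators of the nef cone stay nef, being semiample without higher cohomology. The second claim follows.
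\end{proof}

\begin{example}\label{exm:running}
Let $\bar H\subseteq\PP^1\times\PP^1$ be the graph of a double cover $\PP^1\to\PP^1$. It is a bisection of one ruling, with fibre $F$ say, and $\bar H^2=4$. Blow up along $\bar H$ successively $y_1$ and $y_2$ times at the two ramification points, where $y_i=0$ or $y_i\ge4$, and $k_1,\dots,k_m$ times at points in further, distinct fibres. Assume
\[
\beta\ :=\ y_1+y_2+k_1+\dots+k_m-4\ \ge\ 3 .
\]
The strict transform $H$ satisfies $H^2=-\beta$ and $-K\equiv H+F$. The divisor $P=\frac2\beta H+F$ is nef and big, and it vanishes exactly on $H$ and the vertical $(-2)$-curves. We obtain a log del Pezzo surface with singularities $\frac1\beta(1,1)$, $D_{y_i}$ and $A_{k_j-1}$; for related surfaces see \cite{CP} and \cite[Sec.~5]{HP}. Its Gorenstein index divides $\beta$, which justifies the remark on partitions in the introduction. If $y_1,y_2\ge4$ and all $k_j=1$, then the Picard number is $m+1$ and $d=16\beta$. If moreover $m\ge1$, then $t=2$ and $\iota=8\beta$.
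\end{example}

\section{A ruling of bounded height}\label{sec:ruling}

From now on we assume $Y\ne\PP^2$. We choose a $\PP^1$-fibration on $Y$ and a contraction onto a Hirzebruch surface, and we locate the long dihedral configurations.

\begin{construction}\label{cns:ruling}
Let $\tau$ be the least number such that $K+\tau P$ is pseudoeffective. Successively contract the $(-1)$-curves on which the image of $K+\tau P$ is negative. This gives $f\colon Y\to Y_0$ and the Zariski decomposition $K+\tau P=f^*D_0+N$, where $D_0$ is semiample and not big, and the support of $N\ge0$ is the exceptional locus of $f$.

If $D_0\not\equiv0$, then $f^*D_0$ is a positive multiple of the fibre of a $\PP^1$-fibration. We choose this fibration and call it \emph{canonical}. If $D_0\equiv0$, then $Y_0$ is a weak del Pezzo surface. For $Y_0\ne\PP^2$ we pull back any $\PP^1$-fibration of $Y_0$. For $Y_0=\PP^2$ we factor $f$ through $\FF_1$ and pull back its ruling.

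Let $F$ be the fibre class and $H=H_1+\dots+H_q$ the sum of the horizontal curves of $R$. Put $h:=H\cdot F$ and $\beta_i:=b(H_i)$; if $q=1$, we write $\beta:=\beta_1$. A \emph{bisection} is always irreducible. The \emph{graph} of $X$ consists of the $H_i$ and the components of the singular fibres, with all their intersection numbers and the degrees $H_i\cdot F$.
\end{construction}

\begin{lemma}\label{lem:height}
We have $h\ll1$. A connected set of $(-2)$-curves containing a horizontal one has at most eight members, or it is a chain whose only horizontal member is an end curve.
\end{lemma}

\begin{proof}
Since $\Delta\cdot F=2-P\cdot F<2$, the $H_i$ with $\beta_i\ge3$ have total degree at most five. A $(-2)$-curve $C$ satisfies $(K+\tau P)\cdot C=0$. If $f$ does not contract $C$, then $C$ is therefore disjoint from $N$ and orthogonal to $f^*D_0$. For a canonical fibration, all $(-2)$-curves are thus vertical.

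Let $D_0\equiv0$ and $Y_0\ne\PP^2$. Then a connected set as in the statement consists of $(-2)$-curves of $Y_0$. There are at most eight of these. Their degrees are bounded, since the Picard lattices of weak del Pezzo surfaces contain finitely many roots and fibre classes.

If $Y_0=\PP^2$, then $f$ contracts all $(-2)$-curves, and only the negative section of $\FF_1$ can yield a horizontal one. An $f$-exceptional $(-2)$-curve carries exactly one centre of $f$. Hence the $(-2)$-curves connected to that section form a chain starting with it.
\end{proof}

\begin{lemma}\label{lem:multiple}
For each singular fibre $\Phi_j$, let $\mu_j$ be the greatest common divisor of the multiplicities of its $(-1)$-curves. Then at most three $\mu_j$ are even. If $R_{\rm vert}\subseteq R$ denotes the set of vertical curves, then
\[
t\ \le\ 2\,|\langle\gamma_{H_1},\dots,\gamma_{H_q}\rangle|\cdot d(R_{\rm vert})^{1/4}.
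\]
\end{lemma}

\begin{proof}
Suppose that four $\mu_j$ are divisible by $m=2$, or three by some $m\ge3$. Then there is a cover of $\PP^1$ of positive genus, ramified exactly over these points and with index $m$. It induces a cover of $X$ that is \'etale in codimension one. This is a log del Pezzo surface dominating a curve of positive genus, which is impossible.

The torsion of $\Pic(Y)/\langle R_{\rm vert}\rangle$ is that of the group generated by symbols $\varphi_j$ with relations $\mu_j\varphi_j=\mu_k\varphi_k$. Its order is $\prod\mu_j/\lcm(\mu_j)$, and this is at most $2\prod\mu_j^{1/2}$ by the above. The components of $\Phi_j$ span, modulo $F$, a unimodular lattice. In it, the span of $R\cap\Phi_j$ has index $\mu_j$ in its saturation, so $\mu_j^2$ divides $d(R\cap\Phi_j)$. We conclude as in Proposition~\ref{prp:index}~(ii).
\end{proof}

\begin{construction}\label{cns:model}
A singular fibre contains two $(-1)$-curves or a multiple one. Hence it contains a $(-1)$-curve $E$ with $H\cdot E\le h/2$. Contracting such curves repeatedly gives a morphism $g\colon Y\to S=\FF_e$ over $\PP^1$. In each fibre we make the choices by a fixed rule depending only on its part of the graph. A fibre with $b$-values $(1,2,\dots,2,1)$ that meets $H$ only in its ends is contracted from one end. Images in $S$ are denoted by a bar.
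\end{construction}

\begin{lemma}\label{lem:model}
Unless $H$ consists of one or two sections, the pairs $(S,\bar H)$ lie in a bounded family. If $h\ge4$, then some $\beta_i\le3$. If $H$ is a bisection, then $e\le1$ and $\bar H\equiv-K_S-F$ is smooth with $\bar H^2=4$.
\end{lemma}

\begin{proof}
If $h=0$, then $e\le1$. Let $h\ge2$. By construction,
\[
K+\tfrac2hH\ \equiv\ aF+N',\qquad\qquad \bar H\ \equiv\ \tfrac h2(-K_S+aF),
\]
with $a\in\QQ$ and a $g$-exceptional $N'\ge0$. If $h\ge4$, then $\Delta\cdot F<2$ gives an $H_i$ with $\delta(H_i)<1/2$, hence $\beta_i\le3$. Intersecting the first relation with $H_i$ gives $a\le3$. If $h\le3$, then all contracted curves meet $H$ at most once, so
\[
h\bigl((h-1)a+2h-4\bigr)\ =\ (K_S+\bar H)\cdot\bar H\ =\ (K+H)\cdot H\ \le\ -2,
\]
and $a<0$. The negative section $S_0$ satisfies $\frac h2(2-e+a)=\bar H\cdot S_0\ge-e$. For $h\ge3$ this bounds $e$ and the class of $\bar H$. For a bisection we get $a=-1$ and $1-e=\bar H\cdot S_0\ge0$.
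\end{proof}

\begin{definition}
A \emph{tail} is a maximal connected set of $(-2)$-curves whose dual graph is a Dynkin diagram $D_y$ with $y\ge10$. We call $y$ its \emph{length}, denote its two short arms by $f_1,f_2$, and call the remaining end curve its \emph{far end}.
\end{definition}

A tail is vertical by Lemma~\ref{lem:height}. It lies in a dihedral fork of $R$ having $f_1$ and $f_2$ as twigs, so only its far end can meet further curves of $R$.

\begin{lemma}\label{lem:tail}
In the fibre of a tail, $f_1$ and $f_2$ have multiplicity one, the other curves of the tail have multiplicity two, and all remaining curves have even multiplicity. If $H$ is a bisection, then there are at most two tails, $H$ ramifies over their fibres, and their lengths are at most $\beta+6$. In all other cases, tails have bounded length.
\end{lemma}

\begin{proof}
Follow the contractions of $g$ until a $(-1)$-curve $E$ meeting the tail is to be contracted. Suppose that $E$ meets a curve $v$ with two neighbours $u,u'$ in the tail. Then $2E+2v+u+u'$ has square zero without supporting the whole fibre, contradicting Zariski's lemma. If $E$ meets $f_1$, the same holds for $2E+2f_1+2v+f_2+u$, where $v$ is the centre and $u$ its third neighbour. So $E$ meets the far end. Then $f_1+f_2$ plus twice the sum of $E$ and the other curves of the tail has square zero and is the whole fibre. The centres of the earlier contractions lie over $E$ and off the tail. This gives the multiplicities.

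Since $H$ misses $f_1$ and $f_2$, each $H_i$ has even degree and ramifies over this fibre. After $E$, the map $g$ contracts the $y-2$ double curves of the tail in turn, and each meets the current image of every $H_i$. Hence $y-2\le\bar H_i^2+\beta_i$, and for $h>0$ we conclude by Lemma~\ref{lem:model}. For $h=0$, the total transforms of these $y-1$ curves have $P$-degree $P\cdot F/2=1$. This contradicts \eqref{eq:volume}, so there are no tails.
\end{proof}

\begin{example}\label{exm:running2}
In Example~\ref{exm:running} we have $K+\frac\beta2P\equiv(\frac\beta2-1)F$. So the given ruling is canonical, and for $y_1,y_2\ge10$ there are two tails.
\end{example}

\section{The singular fibres}\label{sec:fibres}

We decompose the singular fibres into simple pieces and record these in the shape of $X$. Proposition~\ref{prp:types} bounds the number of types of a given shape. We use the boundedness of complements in the following form.

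\begin{theorem}[{See \cite{Sh} and \cite[Thm.~1.7]{Bir}}]
There is a positive integer $n$ such that every log del Pezzo surface $X$ carries an effective $\QQ$-divisor $\Theta_X$ with $(X,\Theta_X)$ log canonical and $n(K_X+\Theta_X)\sim0$.
\end{theorem}

Write $K+\Theta=\pi^*(K_X+\Theta_X)$. Then $\Theta\ge\Delta$, the coefficients of $\Theta$ lie in $\frac1n\ZZ\cap[0,1]$, and $\Theta\cdot F=2$.

\begin{definition}
A singular fibre is \emph{ordinary of length $k\ge1$} if it is a chain of $k+1$ curves with $b$-values $(1,2,\dots,2,1)$, it meets $H$ only in its ends, and its image in $S$ is transversal to $\bar H$. The other singular fibres are \emph{special}.
\end{definition}

The contracted end of an ordinary fibre meets $H$ at most once. We give the fibre the \emph{label} $i$ if this end meets $H_i$, and the label $0$ if it misses $H$.

\begin{lemma}\label{lem:fewspecial}
The number of special fibres is bounded.
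\end{lemma}

\begin{proof}
We first bound the number of fibres containing a component of $\Theta$. A fibre of $S$ that is not contained in $\bar\Theta$, and along which $\bar\Theta$ has multiplicity at most one, does not give such a fibre. If $e\le2n$, then $(S,n\bar\Theta)$ lies in a bounded family, so all but boundedly many fibres of $S$ have this property. If $e>2n$, then the negative section $S_0$ has coefficient at least $1-2/e>1-1/n$ in $\bar\Theta$, hence coefficient one. The divisor $\Theta':=\bar\Theta-S_0$ satisfies $\Theta'\cdot F=1$ and $\Theta'\cdot S_0=2$. So the property holds except for the fibres through the at most $2n$ points of $\Theta'\cap S_0$.

All other singular fibres consist of $(-1)$- and $(-2)$-curves. Such a fibre is a chain $(1,2,\dots,2,1)$ or has a single $(-1)$-curve, of multiplicity two. The second kind occurs at most three times by Lemma~\ref{lem:multiple}. Each $H_i$ meets at most three other curves of $R$. Finally, only boundedly many fibres are not transversal to $\bar H$. This follows from Lemma~\ref{lem:model} or, for two sections, from $\bar H_1\cdot\bar H_2=H_1\cdot H_2\le1$.
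\end{proof}

\begin{construction}\label{cns:sprouts}
A special fibre $\Phi$ arises from a fibre of $S$ by blow-ups. Call a blow-up \emph{outer} if its centre lies on just one component $v$ of the current fibre, and let $Z\subseteq\Phi$ be the set of curves over the centre. Call $Z$ \emph{essential} if it meets $H$ or a horizontal component of $\Theta$, and a \emph{sprout at $v$} otherwise.

Let $Z$ be a sprout. After contracting it, the image of $\Theta$ is a multiple of $v$ near the centre. Since $\Theta\ge0$, the coefficient of $v$ is one, the curves of $Z$ have coefficient zero, and all centres lie on the transforms of $v$. Thus $Z$ is a chain $(1,2,\dots,2)$ attached to $v$ by its $(-1)$-curve. If $Z$ has $k$ curves, then its $(-2)$-curves form a connected component $A_{k-1}$ of $R$, and contracting $Z$ raises $v^2$ by $k$.

Let $\Phi^\flat$ be the fibre obtained by contracting all sprouts. For a curve $v$ of $\Phi^\flat$, the numbers $k$ of the sprouts at $v$ form a partition $\lambda_v$, possibly empty. We write $|\lambda|$ for the sum and $p(\lambda)$ for the product of the parts of a partition $\lambda$.
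\end{construction}

\begin{lemma}\label{lem:tree}
The dual tree of $\Phi^\flat$ has boundedly many vertices of valence different from two, and these have bounded multiplicity.
\end{lemma}

\begin{proof}
The horizontal components of $\Theta+H$ have total degree at most $c:=2n+h$. The first curve of a set $Z$ has the multiplicity of $v$, and the others have at least this multiplicity. So if $Z$ is essential, then $v$ has multiplicity at most $c$. A vertex of valence at least three is such a $v$. An end vertex is the strict transform of the fibre of $S$ or the first curve of an essential $Z$. This bounds the multiplicities.

It remains to bound the number of end vertices. Any two sets $Z$ are nested or disjoint, so the essential ones are covered by at most $c$ maximal nested sequences. Let $Z\supset Z'$ be consecutive in such a sequence, attached to $v$ and $v'$. If the first curve of $Z$ is an end vertex, then it differs from $v'$. Then $v'$ arises from blowing up a node and has at least twice the multiplicity of $v$. This happens at most $\log_2c$ times in each sequence.
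\end{proof}

\begin{construction}\label{cns:shape}
The \emph{special curves} are the $H_i$ and those curves of the fibres $\Phi^\flat$ that have valence different from two, meet $H$, or are the far end of a tail. Their number is bounded, and the vertical ones have multiplicity at most an absolute constant $c_0$.

Removing them from the $\Phi^\flat$ leaves boundedly many chains. Those that are not part of a tail are the \emph{segments} of $X$. Let $C_1,\dots,C_s$ be a segment, joining the special curves $C_0$ and $C_{s+1}$. Let $x_i$ be the multiplicity of $C_i$, and put $\alpha_i:=1-\delta(C_i)$, $\lambda_i:=\lambda_{C_i}$ and $k_i:=b(C_i)-|\lambda_i|$. For $1\le i\le s$, the relation $F\cdot C_i=0$ and adjunction give
\begin{equation}\label{eq:segment}
x_{i-1}+x_{i+1}=k_ix_i,\qquad\quad \alpha_{i-1}+\alpha_{i+1}-k_i\alpha_i=P\cdot C_i+|\lambda_i|\alpha_i .
\end{equation}
The \emph{shape} $\omega$ of $X$ consists of the following data:
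\begin{enumerate}[(a)]
\item the special curves, with their multiplicities or degrees, the intersection numbers of distinct ones, and the pairs joined by a segment or within a tail;
\item the sequence $(k_i,\lambda_i)$ of each segment;
\item the partition $\lambda_v$ of each vertical special curve $v$;
\item the multiset of lengths and labels of the ordinary fibres of length $k\ge2$.
\end{enumerate}
There are finitely many possibilities for (a). The shape determines the multiplicities on the segments, and hence the self-intersections of the vertical special curves. So the graph of $X$ is determined by $\omega$, the $\beta_i$, the lengths of the tails, and the numbers $n_0,\dots,n_q$ of ordinary fibres of length one with the labels $0,\dots,q$.
\end{construction}

\begin{proposition}\label{prp:types}
Fix $\omega$ and $\beta_1,\dots,\beta_q$. The number of types of surfaces with these data is $O(\beta)$ if $H$ is a section, $O(\beta^j)$ if $H$ is a bisection and there are $j$ tails, and $O(1)$ otherwise. In fixed Picard number $\rho$, it is $O_\rho(\beta)$ if $H$ is a bisection and there are two tails, and $O_\rho(1)$ otherwise.
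\end{proposition}

\begin{proof}
We first show that fixing also the tail lengths and the $n_i$ leaves $O(1)$ types. Let $\Gamma\subseteq S$ be the union of $\bar H$ and the images of the special fibres. The pairs $(S,\Gamma)$ in question form $O(1)$ smooth irreducible families admitting a simultaneous embedded resolution with labelled components and nodes. This follows from Lemmas~\ref{lem:model} and~\ref{lem:fewspecial} by stratification and finite base change. It is evident if $\bar H$ consists of one or two sections, since these have prescribed self-intersections and meet at most once.

Among the blow-ups of $g$, perform first those at points where the total transform of $\Gamma$ does not have simple normal crossings. They belong to the minimal embedded resolution, lie on the transforms of $\bar H$ and have bounded depth. So there are $O(1)$ ways to match them, and the resulting components and nodes, with the graph. Every further centre is a prescribed node, or it varies in an open subset of a prescribed component or of the surface. Here each ordinary fibre is added to $\Gamma$ once its first centre is chosen. For each matching we obtain a smooth irreducible parameter space, and by Lemma~\ref{lem:families} it contributes at most one type.

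Next we bound the $n_i$. The contracted curve of a fibre counted by $n_0$ has $P$-degree one, so $n_0\le e+8$ by \eqref{eq:volume}. If $H$ is a section, then $e=\beta$ and $n_1=0$. Suppose that $H$ consists of two sections. Contracting each fibre onto its component meeting $H_2$ would raise $H_1^2$ to a positive value in steps of one. Do this, beginning with the fibres counted by $n_0$, until $H_1^2=0$, and then contract away from $H_1$. We arrive at $\FF_0$, so $n_0\le8$. The graph depends on $n_1,n_2$ only through $n_1+n_2$, and this sum is determined by $\bar H^2=4H_1\cdot H_2$.

In the remaining cases $e$ is bounded, hence so is $n_0$. Moreover, $\bar H_i^2+\beta_i$ is the sum of the squared multiplicities of $\bar H_i$ at the centres of $g$. As $\bar H_i^2$ is bounded, this leaves $O(1)$ values for each $n_i$ once the tail lengths are fixed. Lemma~\ref{lem:tail} now gives the first claim.

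If the singular fibres contain $r_1,r_2,\dots$ curves of self-intersection $-1$, then
\begin{equation}\label{eq:rho}
\rho(X)\ =\ 2-q+\sum\nolimits_j(r_j-1).
\end{equation}
So $n_i=O_\rho(1)$ for all $i$. For a bisection, exactly $\beta+4$ centres lie on the transforms of $\bar H$. This determines the sum of the tail lengths and gives the second claim.
\end{proof}

\section{Counting segments}\label{sec:segments}

We prove two estimates for the number of segments. Proposition~\ref{prp:marks} is efficient for segments with few sprouts and $(-1)$-curves, and Proposition~\ref{prp:segments} applies to all segments.

\begin{definition}\label{def:segment}
A \emph{segment} $W$ consists of positive integers $k_1,\dots,k_s$, partitions $\lambda_1,\dots,\lambda_s$ and positive integers $x_0,\dots,x_{s+1}$, subject to the two conditions below. Put $b_i:=k_i+|\lambda_i|$ and call $i$ a \emph{cut} if $b_i=1$.
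\begin{enumerate}[(i)]
\item We have $x_0,x_{s+1}\le c_0$ and $x_{i-1}+x_{i+1}=k_ix_i$ for $1\le i\le s$.
\item There are real numbers $\alpha_0,\dots,\alpha_{s+1}$ with $\alpha_{i-1}+\alpha_{i+1}\ge k_i\alpha_i$ for $1\le i\le s$, such that at every cut $\alpha_i=1$ and the inequality is strict.
\end{enumerate}
For a sequence $b$ of positive integers, the \emph{blocks} are the possibly empty pieces into which the entries $1$ divide it, and $d(b)$ is the product of the determinants of the corresponding chains. The \emph{weight} of $W$ is
\[
\|W\|\ :=\ d(b_1,\dots,b_s)\,p(\lambda_1)\cdots p(\lambda_s).
\]
An index $i$ is a \emph{mark} if it is a cut or $\lambda_i\ne\emptyset$.
\end{definition}

By \eqref{eq:segment}, the segments of $X$ are segments in this sense. The weight is the determinant of the curves of $R$ in the segment and its sprouts.

\begin{construction}\label{cns:vectors}
Write $\langle\ ,\ \rangle$ for the determinant on $\ZZ^2$. Choose $w_0,w_1$ with $\langle w_0,w_1\rangle=1$ and put $w_{i+1}:=k_iw_i-w_{i-1}$. There is a linear form $x$ with $x(w_i)=x_i$, so the $w_i$ lie counterclockwise in an open half plane. For $i<j$, the number $\langle w_i,w_j\rangle$ is the determinant of the chain $(k_{i+1},\dots,k_{j-1})$.

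Let $v_1,\dots,v_r$ be the vectors at the marks, $v_0:=w_0$ and $v_{r+1}:=w_{s+1}$. Between two of these all $k_i$ are at least two, so the $v_j$ determine all $w_i$. The number $d(b)$ is a polynomial with nonnegative coefficients in the nonzero $|\lambda_i|$. Its top term gives
\begin{equation}\label{eq:top}
\|W\|\ \ge\ \prod_{j=0}^r\langle v_j,v_{j+1}\rangle\ \prod_{\lambda_i\ne\emptyset}|\lambda_i|\,p(\lambda_i).
\end{equation}
\end{construction}

We shall repeatedly use that for $\sigma>1$ and every $m\ge0$,
\begin{equation}\label{eq:partitions}
\sum_{|\lambda|=m}p(\lambda)^{-\sigma}\ \le\ \prod_{k\ge2}(1-k^{-\sigma})^{-1}\ <\ \infty .
\end{equation}

\begin{proposition}\label{prp:marks}
For every $\sigma>1$ there is a constant $c_\sigma$ such that the sum of $\|W\|^{-\sigma}$ over all segments with $r$ marks is at most $c_\sigma^{\,r+1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:top} and \eqref{eq:partitions}, it suffices to bound the sum of $\prod\langle v_j,v_{j+1}\rangle^{-\sigma}$. Let $u,u'$ be primitive vectors in the half plane with $D:=\langle u,u'\rangle>0$. Call a primitive vector $v$ strictly between them \emph{admissible} if $c_0x(v)\ge\max(x(u),x(u'))$. Put $a:=\langle u,v\rangle$ and $a':=\langle v,u'\rangle$. From $Dv=a'u+au'$ we get $\max(a,a')\ge D/(2c_0)$. If one of $a,a'$ is fixed, then the other lies in a fixed residue class modulo $D$. Hence
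\[
\sum_{v\text{ admissible}}(aa')^{-\sigma}\ \le\ 2\zeta(\sigma)\sum_{j\ge0}\Bigl(\frac D{2c_0}+jD\Bigr)^{-\sigma}\ =:\ c\,D^{-\sigma}.
\]
Split an ordered $r$-tuple of admissible vectors at a member $v$ minimizing $x$. The two parts are admissible for $(u,v)$ and $(v,u')$. By induction, the sum over all such tuples is at most $c^rD^{-\sigma}$ times the $r$-th Catalan number, hence at most $(4c)^rD^{-\sigma}$.

Apply this to $(u,u')=(v_0,v_{r+1})$, for which every primitive vector in between is admissible. Up to ${\rm SL}_2(\ZZ)$ there are finitely many pairs $(x,v_0)$, and $v_{r+1}$ is determined by $x_{s+1}$ and $D$. Summing over $D$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:cuts}
For every $M\ge1$, a segment with $m$ cuts satisfies $\|W\|\gg_M M^{m}$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_m$ be the vectors at the cuts. Then $\|W\|\ge\prod\langle u_j,u_{j+1}\rangle$. Since $\ZZ^2$ has finitely many sublattices of index at most $M$, it suffices to show that no three pairs $(u_j,u_{j+1})$ generate the same lattice.

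Extend $w_i\mapsto\alpha_i$ to a function $\alpha$ that is linear on each cone spanned by $w_i,w_{i+1}$. By Definition~\ref{def:segment}~(ii), it is convex, takes the value one on each $u_j$ and bends strictly there. Suppose that the pairs with indices $i<j<k$ generate the same lattice, and let $\psi$ be the linear form with $\psi(u_j)=\psi(u_{j+1})=1$. Then $\psi<\alpha$ outside the cone spanned by $u_j,u_{j+1}$. As $\psi$ is integral on the lattice, we get $\psi(u_i)\le0$ and $\psi(u_{k+1})\le0$. But $u_j$ is a positive combination of $u_i$ and $u_{k+1}$, a contradiction.
\end{proof}

\begin{proposition}\label{prp:segments}
There is a $\sigma<3$ such that the sum of $\|W\|^{-\sigma}$ over all segments is finite.
\end{proposition}

\begin{proof}
\emph{Step 1: Two encodings.} Define
\[
l_i:=\lfloor x_{i-1}/x_i\rfloor\quad(1\le i\le s+1),\qquad\quad r_i:=\lceil x_{i+1}/x_i\rceil-1\quad(1\le i\le s).
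\]
Then $k_i=1+l_i+r_i$. Since $x_{i-1}\equiv-x_{i+1}$ modulo $x_i$, the numbers $l_1,\dots,l_s$, $x_s$, $x_{s+1}$ determine all $x_i$ and $k_i$.

We have $x_s/x_{s+1}\le s+x_0$, by induction on $s$. Indeed, if all $k_i\ge2$, then the sequence $x_i$ is convex and the claim is clear. If $k_i=1$, then deleting $x_i$ gives a shorter sequence satisfying Definition~\ref{def:segment}~(i) and lowers the ratio by at most one. Therefore the $l_i$ and $\lambda_i$ determine $W$ up to $O(s)$ possibilities. By symmetry, so do the $r_i$ and $\lambda_i$.

Put $\eps_i:=\min(l_i,1)$. Then $r_i>0$ if and only if $\eps_{i+1}=0$. With the nonnegative integers $l_i':=l_i-\eps_i$ and $r_i':=r_i-1+\eps_{i+1}$, we have
\[
b_i\ =\ 2+\eps_i-\eps_{i+1}+l_i'+r_i'+|\lambda_i| .
\]
Here $l_i'=0$ if $\eps_i=0$, and $r_i'=0$ if $\eps_{i+1}=1$. Call $i$ a \emph{peak} if $(\eps_i,\eps_{i+1})=(0,1)$, that is, if $x_i=x_{i-1}+x_{i+1}$. At a peak with $1<i<s$, exactly one of $r'_{i-1}$ and $l'_{i+1}$ is positive: the first if $x_{i-1}<x_{i+1}$, the second otherwise.

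\emph{Step 2: Symmetrization.} Put $f_j:=1$ if $j+1$ is a peak and $b_{j+1}=b_{j+2}=2$. Put $g_j:=1$ if $j-1$ is a peak and $b_{j-1}=b_{j-2}=2$. In all other cases let $f_j$ and $g_j$ be zero. By Step~1 we have $f_j\le r_j'$ and $g_j\le l_j'$. Define
\begin{align*}
c_j\ &:=\ 2+\eps_j-\eps_{j+1}+2l_j'-g_j+f_j+|\lambda_j|,\\
c_j'\ &:=\ 2+\eps_j-\eps_{j+1}+2r_j'-f_j+g_j+|\lambda_j| .
\end{align*}
Then $c+c'=2b$, and the three sequences have their entries $1$ at the same places. Since $\log\det$ is concave on positive definite matrices, $d(b)^2\ge d(c)d(c')$. Hence
\[
\|W\|^{-\sigma}\ \le\ \bigl(d(c)^{-\sigma}+d(c')^{-\sigma}\bigr)\prod\nolimits_jp(\lambda_j)^{-\sigma}.
\]
We treat the term with $c$, using the $l_j'$. The term with $c'$ is its mirror image, obtained by reversing the order and replacing $\eps$ with $1-\eps$.

\emph{Step 3: The data with given $c$.} We have $f_j=1$ if and only if $j+1$ is a peak and $c_{j+1}=c_{j+2}=2$. We have $g_j=1$ if and only if $j-1$ is a peak, $c_{j-1}=c_{j-2}=2$ and $l_j'\ge1$. So $c$, $\eps$ and $l'$ determine all $|\lambda_j|$. For fixed $c$, we bound the sum of $\prod p(\lambda_j)^{-3}$ over all $(\eps,l',\lambda)$ by a product of $2\times2$ matrices. Rows and columns are indexed by the incoming and outgoing value of $\eps$, in the order $1,0$.

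Let $c_j=a+2\ge3$, and suppose first that $j$ does not follow a peak with $c_{j-1}=c_{j-2}=2$. The number of possible $l_j'$ is at most $\lfloor a/2\rfloor+1$ for $(\eps_j,\eps_{j+1})=(1,1)$, at most $\lceil a/2\rceil$ for $(1,0)$, and one if $\eps_j=0$. For $\sigma=3$, the left side of \eqref{eq:partitions} is $1$ for $m\le1$ and $9/8$ for $m=2$, and the right side is $1.235\ldots<5/4$. This gives the matrices
\[
M(1)=\begin{bmatrix}1&1\\9/8&1\end{bmatrix},\qquad
M(a)=\frac54\begin{bmatrix}(a+2)/2&(a+1)/2\\1&1\end{bmatrix}\quad(a\ge2).
\]
In the excluded situation there is at most one more value of $l_j'$, and the entries at most double. We charge this factor two to the preceding peak.

Now consider a maximal run of $u-1\ge0$ entries $c_j=2$. There $\eps$ determines $l'$ and $\lambda$, with $p(\lambda_j)=1$, and $\eps$ cannot pass from $1$ to $0$. So the run has at most one peak. If a peak $i>1$ is not last in its run, then $f_{i-1}=1$ and $c_{i-1}\ge3$, so it is first. Including the factor two, the run contributes
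\[
U(u)=\begin{bmatrix}1&0\\ \nu_u&1\end{bmatrix},\qquad \nu_1=0,\quad\nu_2=1,\quad\nu_u=3\quad(u\ge3).
\]

\emph{Step 4: Summation over a block.} Write a block of $c$ as $u_0-1$ entries two, an entry $a_1+2$, then $u_1-1$ entries two, and so on up to $u_j$, with all $a_i,u_i\ge1$. It contributes $U(u_0)M(a_1)U(u_1)\cdots M(a_j)U(u_j)$. Its determinant is the continuant $Q_{2j+1}$ of the digits $u_0,a_1,u_1,\dots,a_j,u_j$. Here $Q_{-1}=0$, $Q_0=1$, and $Q_{i+1}=aQ_i+Q_{i-1}$ if $a$ is the next digit.

Put $\varphi_i:=Q_i+\frac12Q_{i-1}$ and $z:=Q_{i-1}/Q_i\in[0,1]$. Then $Q_i\ge\frac23\varphi_i$ and
\[
\frac{\varphi_{i+1}}{\varphi_i}\ =\ \frac{a+z+1/2}{1+z/2}\ =:\ \varrho(a,z).
\]
As $\varrho$ is an affine function of $z/(1+z/2)$, the power $\varrho^{-3}$ is convex in that variable. So each entry of $\sum_aM(a)\varrho(a,z)^{-3}$ and of $\sum_uU(u)\varrho(u,z)^{-3}$ is maximal at $z=0$ or $z=1$, where $\varrho$ equals $a+\frac12$ or $\frac23(a+\frac32)$. From
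\[
\sum_{a\ge1}(a+\tfrac12)^{-3}=7\zeta(3)-8=0.414398\ldots,\qquad
\sum_{a\ge1}(a+\tfrac12)^{-2}=\tfrac{\pi^2}2-4=0.934802\ldots
\]
we obtain the following values of these entries, rounded up.
\[
\begin{array}{c|cccc|cc}
&M_{11}&M_{10}&M_{01}&M_{00}&U_{11}=U_{00}&U_{01}\\\hline
z=0&0.714&0.640&0.481&0.444&0.415&0.227\\
z=1&0.970&0.856&0.472&0.445&0.399&0.391
\end{array}
\]
Uniformly in $z$, the two sums are thus bounded by
\[
\bar M=\begin{bmatrix}0.98&0.86\\0.49&0.45\end{bmatrix},\quad
\bar U=\begin{bmatrix}0.42&0\\0.40&0.42\end{bmatrix},\quad\text{and}\quad
\bar M\bar U\begin{bmatrix}2\\1\end{bmatrix}\le0.97\begin{bmatrix}2\\1\end{bmatrix}.
\]
Sum over the digits from the last to the first. The blocks with $2j+1$ digits, weighted by the inverse cube of their determinant, then contribute at most $(3/2)^3\bar U(\bar M\bar U)^j$. This decays geometrically in $j$.

All series above converge for exponents greater than two and depend continuously on the exponent. So the geometric decay persists for some exponent $\sigma_0\in(2,3)$. It also persists if each block is counted with the factor $u_0+\dots+u_j$, which is its length plus one. Indeed, this gives $j+1$ terms, in each of which one factor $\bar U$ is replaced by another fixed matrix. Let $c_1<\infty$ bound the resulting sum over all blocks and all boundary values of $\eps$.

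\emph{Step 5: Conclusion.} A segment with $m$ cuts has $m+1$ blocks, and $s$ is at most the product of their lengths plus one. By Steps 1 to 4, the sum of $\|W\|^{-\sigma_0}$ over the segments with $m$ cuts is $O(c_1^{m+1})$. Take $\sigma_0<\sigma<3$ and apply Lemma~\ref{lem:cuts} with $M^{\sigma-\sigma_0}>2c_1$. Then the sum of $\|W\|^{-\sigma}$ over these segments is $O_\sigma(2^{-m})$.
\end{proof}

\begin{definition}\label{def:crowded}
Fix $\sigma\in(14/5,3)$ as in Proposition~\ref{prp:segments}, and fix $T>1$ with $T^{1/5}>2c_{6/5}$. A segment with $r$ marks is \emph{crowded} if $\|W\|<T^{r-1}$.
\end{definition}

A segment that is not crowded satisfies $\|W\|^{-\sigma/2}\le\|W\|^{-6/5}T^{-(r-1)/5}$. So by Proposition~\ref{prp:marks}, the sum of $\|W\|^{-\sigma/2}$ over these segments is finite.

\section{Lower bounds for the Picard index}\label{sec:bounds}

We now bound the Picard index from below in terms of the shape. The determinant splits into the contributions of the pieces, and crowded segments carry only bounded torsion.

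\begin{definition}
For a shape $\omega$ we define
\[
\|\omega\|\ :=\ \prod_W\|W\|\ \prod_v(1+|\lambda_v|)\,p(\lambda_v)\ \prod k,\qquad
\|\omega\|_*\ :=\ \Bigl(\|\omega\|\prod_{W\text{ crowded}}\|W\|\Bigr)^{1/2}.
\]
The three products in $\|\omega\|$ run over the data (b), (c) and (d) of Construction~\ref{cns:shape}.
\end{definition}

\begin{proposition}\label{prp:shapes}
The sum of $\|\omega\|_*^{-\sigma}$ over all shapes is finite. For all $\rho$ and $\eps>0$, the sum of $\|\omega\|^{-1-\eps}$ over the shapes occurring in Picard number $\rho$ is finite.
\end{proposition}

\begin{proof}
For fixed data (a), each sum is bounded by a product of finitely many sums. Those for (c) and (d) converge by \eqref{eq:partitions}. In the first claim, those for the segments converge by Proposition~\ref{prp:segments} and the remark after Definition~\ref{def:crowded}. In the second, \eqref{eq:rho} shows that segments have $O_\rho(1)$ marks, and Proposition~\ref{prp:marks} applies.
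\end{proof}

\begin{lemma}\label{lem:split}
Let $R'$ be the set of curves of $R$ outside the tails, and $\Sigma\subseteq R'$ the set of special curves in $R'$. Then
\[
d\ \gg\ d(R'\setminus\Sigma)\prod_{v\in\Sigma}b(v).
\]
\end{lemma}

\begin{proof}
For a chain $A$ with a chosen first curve, let $e(A)\in[0,1)$ be the determinant of $A$ without this curve, divided by $d(A)$; put $e(\emptyset):=0$. If $A$ begins with exactly $m$ curves of self-intersection $-2$, then $1-e(A)\ge1/(m+2)$, by induction on $m$. Removing a curve $v$ to which only chains $A_j$ are attached divides the determinant by $b(v)-\sum e(A_j)$.

A fork consisting of a tail and a chain $A$ has determinant $4d(A)(1-e(A))\ge2d(A)$. Hence $d\ge d(R')$. The centres of the other forks are special, and we remove them next. For a fork that is not dihedral, the factor is a positive multiple of $1/60$ and exceeds $b(v)-3$. For a dihedral fork it is $b(v)-1-e(A)$, where $A$ is the long twig. If here $b(v)=2$, then $A$ begins with at most six $(-2)$-curves, since there is no tail. In each case the factor is $\gg b(v)$.

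Now only chains are left, and we remove the other curves $v\in\Sigma$ one at a time. The factor is $\gg b(v)$ unless $v$ is a $(-2)$-curve followed by at least nine $(-2)$-curves on both sides. Suppose that this happens. Then $v$ meets no further curve of $R$. By Lemma~\ref{lem:height}, it is vertical, as are the next two curves on either side. It meets no vertical $(-1)$-curve, by the argument with $2E+2v+u+u'$ in Lemma~\ref{lem:tail}. So $v$ has valence two in $\Phi^\flat$ and misses $H$, and it is not special, a contradiction.
\end{proof}

\begin{lemma}\label{lem:crowded}
Let $W$ be a crowded segment of $X$. The elements $\gamma_C$, where $C$ lies in $W$ or one of its sprouts, generate a subgroup of $G$ of order at most $T^2$.
\end{lemma}

\begin{proof}
Let $E,A_1,\dots,A_{k-1}$ be a sprout at $C_i$. The relations given by these curves read $\gamma_{A_j}=-j\gamma_{C_i}$ and $k\gamma_{C_i}=0$. The relation given by $C_i$ therefore becomes $\gamma_{C_{i-1}}+\gamma_{C_{i+1}}=k_i\gamma_{C_i}$. So $w_i\mapsto\gamma_{C_i}$ extends to a homomorphism $\ZZ^2\to G$, whose image $G_W$ contains the subgroup in question.

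Let $p_j$ be the product of the parts of the partition at the $j$-th mark; at a cut, $p_j=1$. Then $p_jv_j$ lies in the kernel. Hence $|G_W|\le p_jp_{j+1}\langle v_j,v_{j+1}\rangle$ for $1\le j<r$. By \eqref{eq:top} we get $|G_W|^{r-1}\le\|W\|^2<T^{2(r-1)}$, and $r\ge2$ as $W$ is crowded.
\end{proof}

\begin{proposition}\label{prp:lower}
Let $X$ have shape $\omega$. Then
\[
\iota\ \gg\ \|\omega\|_*(\beta_1\cdots\beta_q)^{1/2},\qquad\qquad \iota\ \gg\ (\|\omega\|\,\beta_1\cdots\beta_q)^{3/5}.
\]
If $H$ is irreducible, then moreover $\iota\gg\beta\|\omega\|_*$ and $\iota\gg\beta\|\omega\|^{3/4}$.
\end{proposition}

\begin{proof}
Write the right side of Lemma~\ref{lem:split} as $V\beta_1\cdots\beta_q$. Then $V\gg\|\omega\|$, because $|\lambda_v|\le b(v)$. The second inequality follows from Proposition~\ref{prp:index}~(iii).

Let $V_0$ be the product of the weights of the crowded segments. Let $A$ arise from $R$ by deleting these segments and their sprouts. A tail has determinant four, so Fischer's inequality gives $d(A)\ll V\beta_1\cdots\beta_q/V_0$. By Lemma~\ref{lem:crowded} and Proposition~\ref{prp:index}~(ii) we have $t\ll d(A)^{1/2}$. Thus $\iota=d/t\gg(VV_0\beta_1\cdots\beta_q)^{1/2}$, which is the first inequality.

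If $H$ is irreducible, then the relation given by $F$ is $h\gamma_H=0$. So we may also delete $H$ from $A$ and obtain $t\ll(V/V_0)^{1/2}$. Likewise, Lemma~\ref{lem:multiple} gives $t\ll V^{1/4}$. The last two inequalities follow.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:typical} and an example}\label{sec:proof}

We first deduce Theorem~\ref{thm:typical} from the estimates obtained so far. Then we count the remaining surfaces precisely and compare with the data of \cite{Sp}.

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
We combine Propositions~\ref{prp:types}, \ref{prp:shapes} and~\ref{prp:lower}. If $H$ is neither a section nor a bisection, the number of types with $\iota\le B$ is
\[
\ll\ \sum_{\omega,\beta_1,\dots,\beta_q}\Bigl(\frac{B}{\|\omega\|_*(\beta_1\cdots\beta_q)^{1/2}}\Bigr)^{\sigma}\ \ll\ B^\sigma .
\]
If $H$ is a section, or a bisection with at most one tail, it is
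\[
\ll\ \sum_{\|\omega\|_*\ll B}\bigl(B/\|\omega\|_*\bigr)^2\ \ll\ B^\sigma .
\]
In Picard number $\rho$, all these cases give $O_\rho(1)$ types for each $(\omega,\beta_1,\dots,\beta_q)$ with $\|\omega\|\beta_1\cdots\beta_q\ll B^{5/3}$. This makes $O_{\rho,\eps}(B^{5/3+\eps})$ types. The remaining surfaces have a bisection and two tails, and Lemma~\ref{lem:tail} shows that they are of the stated form.
\end{proof}

\begin{definition}
Let $H$ be a bisection, let there be two tails, of lengths $y_1$ and $y_2$, and put $m:=n_1$. The \emph{series} $\theta$ of $X$ is what remains of the graph after forgetting $y_1$, $y_2$, $m$ and $\beta$. Let $N^\theta(B)$ be the number of types of Picard index at most $B$ containing a surface of series $\theta$, and $N^\theta_\rho(B)$ the number of those of Picard number $\rho$.
\end{definition}

\begin{proposition}\label{prp:series}
For every series $\theta$, the limits of $N^\theta(B)/B^3$ and $N^\theta_\rho(B)/B^2$ exist. Two different series have only finitely many types in common.
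\end{proposition}

\begin{proof}
Counting the centres on $\bar H$ and using \eqref{eq:rho}, we find constants $\beta_\theta,\rho_\theta$ with
\[
\beta=y_1+y_2+m+\beta_\theta,\qquad\qquad \rho(X)=m+\rho_\theta .
\]
If $\beta$ is bounded in the series, then it has finitely many types. So assume that $\beta$ is unbounded, and fix a member $X_0$ with $\beta>\max(2n,6)$.

\emph{Step 1: Each graph gives at most one type.} For all $y_1,y_2\ge10$ and $m\ge0$ there are ruled surfaces $Y$ with the corresponding graph: change the numbers of blow-ups along $\bar H$ used for $X_0$. For such a $Y$, let $R$ consist of $H$ and the vertical curves with $b\ge2$. The last contraction in the fibre of a tail can be that of $f_1$ or of $f_2$, so by the proof of Lemma~\ref{lem:model} we can arrange $S=\FF_0$. Then $\bar H$ is the graph of a double cover, which is unique up to isomorphism. The two fibres not transversal to it carry the tails. As in Proposition~\ref{prp:types}, the surfaces with a given graph are therefore parametrized by one irreducible variety.

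\emph{Step 2: Transport of divisors.} Consider a divisor supported on $H$ and fibres that is orthogonal to all curves of a tail. It has the same coefficient on all double curves of the tail and half this coefficient on $f_1,f_2$. So it can be transported to any other tail length without changing its intersection numbers with the other curves.

For $X_0$, the curve $H$ does not lie on a twig of determinant at most five. Hence $R$ is a configuration of quotient singularities whenever $\beta>6$. Define $\Delta$ and $P$ for $Y$ by $P\cdot C=0$ for $C\in R$. By the above, the number $P\cdot E$ for a vertical $(-1)$-curve $E$ of given position in the graph is a rational function of $\beta$ alone. As $\beta$ is unbounded in the series, these numbers are positive for all large $\beta$. This includes the fibres counted by $m$, where $P\cdot E=\alpha:=1-\delta(H)$.

For $X_0$ we have $\delta(H)>1-1/n$, so $\Theta$ is the sum of $H$ and an effective vertical divisor. On a fibre counted by $m$, the latter is a multiple of the whole fibre, which we move to a smooth fibre. Transport now gives on every $Y$ an effective divisor $\Theta$ with horizontal part $H$ such that $K+\Theta$ is orthogonal to $H$ and all vertical curves. Thus $K+\Theta\equiv0$.

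\emph{Step 3: For large $\beta$, every graph occurs.} The divisor $\Theta-\Delta\equiv P$ is effective by the negativity lemma, and $H$ is its only horizontal component. So $P$ is nef. As $\Theta-\Delta$ is nonzero and orthogonal to $R$, it contains a vertical curve outside $R$. Hence $P^2>0$.

We have $P\cdot F=2\alpha$, so $D:=K+P/\alpha$ satisfies $D\cdot F=0$. Write $D\equiv aF+N$ with $N\ge0$ vertical and containing no whole fibre in its support. The divisor $D$ is orthogonal to the tails and to the fibres counted by $m$. For any other vertical curve $C$ we have $0\le P\cdot C/\alpha\le2$. So the coefficients of $N$ are bounded in terms of $\theta$. From $\beta-2=D\cdot H=2a+N\cdot H$ we get $a>0$ for large $\beta$.

A horizontal curve $C\ne H$ with $P\cdot C=0$ would then satisfy $0<D\cdot C=K\cdot C=-\Theta\cdot C\le0$. Thus $P$ vanishes exactly on $R$, and $Y$ is the minimal resolution of a log del Pezzo surface. Moreover, $\tau=1/\alpha$ and the fibration is canonical. By Lemma~\ref{lem:families}, being canonical and the graph of a canonical fibration are invariants of the type. So for large $\beta$, types correspond bijectively to graphs. This also proves the claim on different series.

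\emph{Step 4: The Picard index.} The determinant of a fork does not depend on the length of its tail. So $d$ is an increasing affine function of $\beta$, depending only on $\theta$. The group $\Pic(Y)$ is generated by the fibre components and a general line of the second ruling of $\FF_0$. We use these curves to present $G$. The fibres counted by $m$ all give the relation $\gamma_H=0$. Along the double curves of a tail, the $\gamma_C$ form an arithmetic progression with difference $\gamma_{f_1}-\gamma_{f_2}$, which has order at most two. So $t$ depends only on the parities of $y_1,y_2$ and on whether $m=0$.

In each of these classes, $\iota\le B$ is a linear inequality for $y_1+y_2+m$. Hence $N^\theta(B)$ counts, up to a bounded error, lattice points in dilated tetrahedra. For $N_\rho^\theta(B)$ the number $m$ is fixed, and we count in triangles. If $\theta$ has a symmetry exchanging the tails, then $(y_1,y_2)$ is counted without order. In all cases the limits exist.
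\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A shape $\omega$ with a bisection and two tails belongs to $O(1)$ series, because $n_0$ is bounded. By Propositions~\ref{prp:types} and~\ref{prp:lower}, it contributes $O(B^3\|\omega\|_*^{-3})$ types to $N(B)$ and $O_\rho(B^2\|\omega\|^{-3/2})$ types to $N_\rho(B)$. By Proposition~\ref{prp:shapes},
\[
\sum_\theta\ \sup_{B\ge1}\frac{N^\theta(B)}{B^3}\ <\ \infty,\qquad\qquad
\sum_\theta\ \sup_{B\ge1}\frac{N^\theta_\rho(B)}{B^2}\ <\ \infty .
\]
The other shapes are negligible by the proof of Theorem~\ref{thm:typical}. Proposition~\ref{prp:series} and dominated convergence give the asymptotic formulas, with
\[
\kappa=\sum_\theta\lim_{B\to\infty}\frac{N^\theta(B)}{B^3},\qquad\qquad
\kappa_\rho=\sum_\theta\lim_{B\to\infty}\frac{N^\theta_\rho(B)}{B^2}.
\]
Consider Examples~\ref{exm:running} and~\ref{exm:running2} with all $k_j=1$ and $10\le y_1\le y_2$. These surfaces are distinguished by their singularities. For $m=\rho-1$ they show $\kappa_\rho>0$. For varying $m$ they show $\kappa\ge\frac1{12}\cdot8^{-3}=1/6144$.
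\end{proof}

\begin{example}
The quadratic growth is visible in Springer's table. In the notation of \cite{Sp}, his case ``eDeD'' includes the $\mathbb C^*$-surfaces with the defining matrices
\[
\begin{bmatrix}-p_1&-p_2&2&0\\-p_1&-p_2&0&2\\m_1-p_1&-m_2-p_2&1&1\end{bmatrix},\qquad m_i,p_i\ge1,\quad\gcd(m_i,p_i)=1 .
\]
With $M:=m_1p_2+m_2p_1$, his formula gives $\iota=8m_1m_2M/\gcd(2m_1,2m_2,M)$. Count the pairs $(p_1,p_2)$ for fixed $m_1,m_2$, and identify matrices that differ by exchanging the indices. The number of matrices with $\iota\le B$ is then asymptotic to $cB^2$, where
\[
c\ =\ \frac1{256}\sum_{m_1,m_2\ge1}\chi(m_1,m_2)\,\frac{\phi(m_1)\phi(m_2)\gcd(m_1,m_2)^2}{(m_1m_2)^4}\ \approx\ 0.0115 .
\]
Here $\phi$ is Euler's function, and $\chi$ is $5/2$ if both $m_i$ are odd, $4$ if both have the same positive $2$-adic valuation, and $1$ otherwise. For $B=10\,000$ this gives about $1.15$ million. Springer's list has $1\,148\,587$ families in the case ``eDeD''.
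\end{example}

\end{document}
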